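\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corr}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\pt{\partial}
\DeclareMathOperator\GG{G}
\DeclareMathOperator\SL{SL}
\DeclareMathOperator\SO{SO}
\DeclareMathOperator\Vol{Vol}
\DeclareMathOperator\inj{inj}

\begin{document}
\title[Laplacian flow: failure of no local collapsing]{Laplacian flow for closed $\GG_2$ structures: failure of no local collapsing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53E99, 53C10, 53C25, 35K59}
\keywords{Laplacian flow, $\GG_2$ structure, noncollapsing, entropy, soliton}

\begin{abstract}
We show that Perelman's no local collapsing theorem is false for the Laplacian flow of closed $\GG_2$ structures.
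(1).~On a fixed compact $7$-manifold we construct flows on the time interval $[0,1]$ whose initial data have uniformly bounded geometry, but which are not $\kappa$-noncollapsed for any common $\kappa>0$.
(2).~On $S^1\times\R^6$ we construct a single complete flow which starts with bounded geometry and collapses locally at its first singular time.
(3).~We deduce that Perelman's entropy, with any multiple of the squared torsion added, is not monotone even up to a bounded error.
Whether a single flow on a compact manifold can collapse in finite time is left open.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

This article concerns the volume of small balls along the Laplacian flow. We show that the estimate on which the singularity analysis of Ricci flow rests does not carry over to closed $\GG_2$ structures.

\subsection{Background}
A positive $3$-form $\varphi$ on a $7$-manifold determines a metric $g$ and a torsion tensor $T$. When $T=0$, the holonomy of $g$ lies in $\GG_2$. In order to find such structures, Bryant \cite{Bryant} proposed the flow
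\begin{equation}\label{flow}
 \pt_t\varphi=\Delta_\varphi\varphi,\qquad d\varphi=0 .
\end{equation}
On compact manifolds it has a unique short time solution \cite{BX}. Lotay--Wei \cite{LW} proved derivative estimates, showed that the solution continues while
\[
 \Lambda=\big(|\nabla T|^2+|Rm|^2\big)^{1/2}
\]
stays bounded, and established a compactness theorem. Applying that theorem to rescaled flows requires a lower bound on the injectivity radius. They therefore posed the problem of proving a noncollapsing theorem like Perelman's \cite[\S10, Problem (2)]{LW}.

\subsection{Noncollapsing}
We call a family of metrics $g(t)$ on a $7$-manifold \emph{$\kappa$-noncollapsed} if
\[
 \Vol_{g(t)}B_{g(t)}(x,r)\ge\kappa r^7
\]
whenever $r\le1$, $r^2\le t$ and $|Rm|\le r^{-2}$ on $B_{g(t)}(x,r)\times[t-r^2,t]$.

Perelman's theorem \cite{Per}, in the form given in \cite[\S26]{KL}, is as follows. Consider a complete Ricci flow on a finite interval $[0,T_0)$, with bounded curvature on compact subintervals. Then the flow is $\kappa$-noncollapsed, where $\kappa>0$ depends only on $T_0$, an upper bound for the initial curvature and a lower bound for the initial injectivity radius.

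Under \eqref{flow} the metric moves by $-2Ric$ plus terms quadratic in $T$, and the volume form is pointwise nondecreasing, so one might expect the same conclusion. The known positive results assume control of the torsion along the flow. Chen \cite{Chen} proved noncollapsing with a constant that depends on a weighted time integral of $\sup|T|^4$. He--Yan \cite{HY} developed entropy estimates and pseudolocality for flows with bounded torsion. Our first result shows that this dependence cannot be removed, even on one compact manifold and with all derivatives of the initial data controlled.

\begin{thm}\label{main-compact}
There exist a compact $7$-manifold $M$ and solutions $\varphi_n(t)$, $t\in[0,1]$, of \eqref{flow} on $M$ with the following properties.
\begin{enumerate}
\item[(a)] For every $j\ge0$, the quantity $|\nabla^jRm|+|\nabla^jT|$ is bounded at $t=0$ independently of $n$. Also $\inf_n\inj(M,g_n(0))>0$.
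\item[(b)] The flow $\varphi_n(t)$ is not $\frac1n$-noncollapsed.
\end{enumerate}
\end{thm}

Here $M$ is the product of a circle with a $T^4$-bundle over $T^2$. In the complete setting of Perelman's theorem, one flow suffices.

\begin{thm}\label{main-complete}
There is a complete solution $\varphi(t)$, $t\in[0,1)$, of \eqref{flow} on $S^1\times\R^6$ with the following properties.
\begin{enumerate}
\item[(a)] All covariant derivatives of $Rm$ and $T$ are bounded on $[0,t']$ for each $t'<1$, and $g(0)$ has positive injectivity radius.
\item[(b)] The flow is not $\kappa$-noncollapsed for any $\kappa>0$.
\end{enumerate}
\end{thm}

Thus the problem of Lotay--Wei has a negative answer in the generality of Perelman's theorem. We do not settle the weaker question in which the manifold is compact and $\kappa$ may depend on the individual flow.

\subsection{Entropy}
For $a\in\R$ and $\vartheta>0$, set
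\[
 \mu_a(g,\vartheta)=\inf_{\|w\|_{L^2}=1}\int_M\Big(\vartheta\big(4|\nabla w|^2+aRw^2\big)-w^2\log w^2\Big)vol_g-\frac72\log(4\pi\vartheta)-7 .
\]
Perelman's entropy is $\mu_1$, and Ricci flow satisfies $\mu_1(g(t),\vartheta)\ge\mu_1(g(0),\vartheta+t)$. A closed $\GG_2$ structure has scalar curvature $R=-|T|^2$, so varying $a$ amounts to adding a multiple of $|T|^2$.

\begin{corr}\label{main-entropy}
For the flows in Theorem \ref{main-compact} there are $0<\vartheta_n\le t_n\le1$ such that, for every $a\in\R$,
\[
 \inf_n\mu_a(g_n(0),\vartheta_n+t_n)>-\infty\quad\text{and}\quad\mu_a(g_n(t_n),\vartheta_n)\to-\infty .
\]
\end{corr}

\subsection{Method}
In \S\ref{sec:ansatz} and \S\ref{sec:evol} we reduce \eqref{flow}, for structures invariant under a certain nilpotent group, to a system for two positive densities on the line:
\[
 \pt_tY_i=\big(v(Y_i'-4Y_i)\big)',\qquad v=e^{z/3}(Y_1Y_2)^{-2/3}.
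\]
The function $v$ sets the scale of the curvature, and there is a distinguished loop of length $\ell=(vY_2)^{-1/2}$. Collapse therefore corresponds to concentration of $Y_2$.

The system has a solution with $Y_2\equiv1$ on which $v$ blows up at $t=6/7$. This is a homogeneous shrinking soliton, of the kind discovered by Lauret \cite{Lauret} and Nicolini \cite{Nic}. We start from a piece of it of length $L$, with both ends opened up to a large scale. The resulting solution exists for all time (\S\ref{sec:longtime}). Near $t=6/7$ the density $Y_1$ is almost used up, so $v$ becomes very large along the piece. The mass of $Y_2$, of order $L$, is then swept out of the piece in bounded time. In \S\ref{sec:conc} we show by barrier arguments that $Y_2$ must concentrate, and in \S\ref{sec:collapse} that concentration produces a collapsed parabolic ball.

In \S\ref{sec:compact} we transfer these solutions to a compact manifold, using the description of semi-flat $\GG_2$ structures by spacelike immersions \cite{Bar,Don}. Theorem \ref{main-complete} is proved in \S\ref{sec:complete}. Related reductions of \eqref{flow} have been studied by Lambert--Lotay \cite{LL} and Fowdar \cite{Fow}.

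\section{Closed $\GG_2$ structures with nilpotent symmetry}\label{sec:ansatz}

\subsection{Conventions}
We use the conventions of \cite[\S2]{LW}, with indices running from $0$ to $6$. A coframe $\theta^0,\dots,\theta^6$ is \emph{adapted} to $\varphi$ if
\[
 \varphi=\theta^0\wedge(\theta^{12}+\theta^{34}+\theta^{56})+\theta^{135}-\theta^{146}-\theta^{236}-\theta^{245}.
\]
It is then orthonormal, and
\[
 \psi=*\varphi=\theta^{3456}+\theta^{1256}+\theta^{1234}+\theta^0\wedge(\theta^{246}-\theta^{235}-\theta^{145}-\theta^{136}).
\]
If $d\varphi=0$, the unique $2$-form $\tau$ with $d\psi=\tau\wedge\varphi$ satisfies $T=-\frac12\tau$ and $\Delta_\varphi\varphi=d\tau$.

The coefficients of the forms $d\theta^j$ in this coframe are called the \emph{structure functions}. The components of $\nabla^jRm$ and $\nabla^jT$ are universal polynomials in the structure functions and their frame derivatives.

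\subsection{The ansatz}
Let $N=\R^6$, with coordinates $y_1,\dots,y_6$, be the nilpotent group with invariant coframe
\[
 e^j=dy_j\quad(j\le4),\qquad e^5=dy_5-y_1dy_4-y_2dy_3,\qquad e^6=dy_6-y_1dy_3 .
\]
Then $de^5=-e^{14}-e^{23}$ and $de^6=-e^{13}$. The forms $e^{12}$, $e^{34}$ and $e^{245}$ are closed, and
\[
 de^{56}=e^{135}-e^{146}-e^{236}.
\]
Let $z$ be the coordinate on $\R$; a prime will denote $\pt_z$. Given positive functions $Y_1(z)$ and $Y_2(z)$, define a closed $3$-form on $\R\times N$ by
\begin{equation}\label{ansatz}
 \varphi=dz\wedge(Y_1e^{12}+Y_2e^{34})+d\big(\exp(z)\,e^{56}\big)-e^{245}.
\end{equation}
Throughout, we write
\begin{equation}\label{v-def}
 v=e^{z/3}(Y_1Y_2)^{-2/3},\qquad\eta_i=Y_i'/Y_i,\qquad\text{so that}\quad v'/v=\tfrac13-\tfrac23(\eta_1+\eta_2).
\end{equation}
An adapted coframe is $\theta^0=v^{-1/2}dz$, $\theta^j=\ell_je^j$, where
\[
 (\ell_1^2,\dots,\ell_6^2)=v^{1/2}\big(Y_1e^{z/2},\,Y_1e^{-z/2},\,Y_2e^{z/2},\,Y_2e^{-z/2},\,e^{z/2},\,e^{3z/2}\big).
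\]
Up to sign, its nonzero structure functions are $\sqrt v$ and $\sqrt v\,(\log\ell_j)'$. In particular,
\begin{equation}\label{Rm-bound}
 |Rm|\le Cv\Big(1+\sum_i\big(\eta_i^2+|\eta_i'|\big)\Big).
\end{equation}

The map $\gamma$ which sends $y_2\mapsto y_2+1$ and $y_5\mapsto y_5+y_3$ preserves $\varphi$. Hence $\varphi$ descends to
\[
 X=(\R\times N)/\langle\gamma\rangle\cong S^1\times\R^6 .
\]
For each $z$, the $y_2$-axis of $N$ projects to a loop generating $\pi_1(X)$. Its length $\ell=\ell_2$ satisfies
\begin{equation}\label{ell}
 \ell^2=\frac1{vY_2}.
\end{equation}

\subsection{Torsion}

\begin{lem}\label{lem-torsion}
The structure \eqref{ansatz} has $\tau=\tau_1\theta^{12}+\tau_2\theta^{34}+\tau_3\theta^{56}$, where
\[
 \tau_i=\sqrt v\Big(\eta_i+\frac{v'}{2v}-\frac32\Big)\quad(i=1,2),\qquad\tau_3=\sqrt v\Big(\frac{v'}{2v}+\frac52\Big).
\]
\end{lem}
\begin{proof}
Put $a_1=\sqrt v\,Y_1$, $a_2=\sqrt v\,Y_2$ and $a_3=\sqrt v\,\exp(z)$, so that $a_1a_2a_3=e^{3z/2}$. Then
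\begin{align*}
 \psi={}&a_2a_3e^{3456}+a_1a_3e^{1256}+a_1a_2e^{1234}\\
 &+\theta^0\wedge\big(e^{z/2}(e^{246}-e^{235}-e^{145})-e^{3z/2}e^{136}\big).
\end{align*}
The forms $e^{3456}$, $e^{1256}$ and $e^{136}$ are closed, and $de^{246}=-de^{235}=-de^{145}=e^{1234}$. Therefore
\begin{align*}
 d\psi&=\sqrt v\,\theta^0\wedge\Big((\log a_2a_3)'\theta^{3456}+(\log a_1a_3)'\theta^{1256}+\big((\log a_1a_2)'-3\big)\theta^{1234}\Big)\\
 &=-\theta^0\wedge\big(\tau_1\theta^{3456}+\tau_2\theta^{1256}+\tau_3\theta^{1234}\big).
\end{align*}
By \eqref{v-def} we have $\tau_1+\tau_2+\tau_3=0$, so the last expression equals $\tau\wedge\varphi$.
\end{proof}

\section{Evolution equations}\label{sec:evol}

\subsection{The reduced system}
Let $\xi=\tau_3\sqrt v\,\pt_z$, so that $\xi\lrcorner\varphi=\tau_3(\theta^{12}+\theta^{34}+\theta^{56})$. Lemma \ref{lem-torsion} gives
\[
 \tau-\xi\lrcorner\varphi=v(Y_1'-4Y_1)e^{12}+v(Y_2'-4Y_2)e^{34}.
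\]
Hence \eqref{ansatz} solves $\pt_t\varphi=\Delta_\varphi\varphi-\mathcal L_\xi\varphi$ precisely when
\begin{equation}\label{system}
 \pt_tY_i=-F_i',\qquad F_i=v(4Y_i-Y_i'),\qquad i=1,2 .
\end{equation}
Pulling back by the flow of $\xi$ then gives a solution of \eqref{flow}, which we call the \emph{associated Laplacian flow}. An equivalent form of \eqref{system} is
\begin{equation}\label{log-system}
 \pt_t\log Y_i=v\Big(\eta_i'+(\eta_i-4)\big(\eta_i+\tfrac13-\tfrac23(\eta_1+\eta_2)\big)\Big).
\end{equation}
The soliton mentioned in the introduction is $Y_1=(1-\frac76t)^{3/2}e^{z/2}$, $Y_2=1$.

\subsection{Tame solutions}
Let $Y^0=(Y_1^0,Y_2^0)$ be smooth positive initial data, and let $v_0$ and $\ell_0$ be the corresponding values of $v$ and $\ell$. We call $Y^0$ \emph{admissible} if $v_0$ is bounded, and $\eta_1,\eta_2$ are initially bounded together with all their $z$-derivatives.

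Let $s$ be the initial arclength, $ds=v_0^{-1/2}dz$. It ranges over $\R$, and $|z|\le C(1+|s|)$. For $W_i=\log(Y_i/Y_i^0)$, equation \eqref{log-system} reads
\begin{equation}\label{W-system}
 \pt_tW_i=e^{-\frac23(W_1+W_2)}\big(\pt_s^2W_i+Q_i(s,\pt_sW)\big),\qquad W(\cdot,0)=0 .
\end{equation}
Here $Q_i$ is a polynomial of degree two in $\pt_sW$. Its coefficients and all their $s$-derivatives are controlled by the admissibility bounds. Its constant term is $O(v_0)$, together with all derivatives.

A solution on $[0,T_0]$ is \emph{tame} if $W$ and all its derivatives in $(s,t)$ are bounded. The structure functions, $\tau_3$ and all their derivatives are then bounded. So the associated Laplacian flow is defined and complete, and all covariant derivatives of its curvature and torsion are bounded.

The following facts are standard parabolic theory \cite{LSU}.

\begin{lem}\label{lem-standard}
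Let $Y^0$ be admissible.
\begin{enumerate}
\item[(a)] There is a unique tame solution for a short time. A bound on $\sup|W|$, together with the admissibility bounds, controls all derivatives of $W$. The solution continues as long as $W$ stays bounded.
\item[(b)] Suppose $\bar W$ vanishes at $t=0$, is bounded with all derivatives on $\R\times[0,T_0]$, and solves \eqref{W-system} up to an error. If the error is small in $C^1$, then the tame solution exists on $[0,T_0]$, and $W-\bar W$ is small in any given $C^j$ norm. The smallness required depends only on $T_0$, the admissibility bounds, the bounds on $\bar W$ and the desired accuracy.
\item[(c)] If $v_0\to0$ as $|z|\to\infty$, then $W$ and its derivatives tend to $0$ as $|z|\to\infty$, uniformly on $[0,T_0]$.
\end{enumerate}
\end{lem}
\begin{proof}
The linearisations of \eqref{W-system} have scalar, uniformly parabolic principal part and bounded H\"older coefficients. Schauder theory and the contraction principle give short time existence, uniqueness, and (b) in $C^{2+\alpha,1+\alpha/2}$.

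If $W$ is bounded, then on unit $s$-intervals each equation in \eqref{system} is a linear, uniformly parabolic equation in divergence form with bounded coefficients. Nash's estimate makes the $Y_i$, and hence $v$, H\"older continuous. Schauder estimates then bound all derivatives. This proves (a), and the rest of (b) follows by interpolation.

For (c), translate by a divergent sequence in $s$ and take a subsequential limit. The limit solves a system of the form \eqref{W-system} without constant term, so it vanishes by uniqueness.
\end{proof}

We shall apply the maximum principle on $\R\times[0,T_0]$ to several scalar linear equations. For a tame solution, each of them is uniformly parabolic with bounded coefficients when written in the variable $s$, and the unknown grows at most exponentially in $|s|$. These conditions justify its use.

\section{Long time existence}\label{sec:longtime}

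\subsection{Initial data}
Fix a smooth function $\chi:\R\to[0,1]$ with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$. For parameters $0<\delta\le\frac14$ and $L\ge1$, put $D=\delta^{-2}$ and
\[
 \sigma(z)=\big(\tfrac12+\delta\chi(z)-\delta\chi(-L-z)\big)\,\chi(D-z)\,\chi(z+L+D).
\]
Our initial data are
\begin{equation}\label{data}
 Y_2^0=1+e^{4(z-D)},\qquad Y_1^0=\rho_0Y_2^0,\qquad\rho_0(z)=\exp\int_0^z\sigma .
\end{equation}
The function $\rho_0$ is nondecreasing, equals $e^{z/2}$ on $[-L,0]$, and takes constant values $\rho_-\le1\le\rho_+$ near $\mp\infty$.

Writing $A=e^{-z/2}\rho_0$, we have
\[
 \ell_0^6=A^2Y_2^0,\qquad v_0=(\ell_0^2Y_2^0)^{-1}\le\ell_0^{-2}.
\]
The function $A$ equals $1$ on $[-L,0]$. Beyond a unit distance from this interval it increases at exponential rate at least $\delta$, all the way to $-\infty$ on the left and up to $z=D-1$ on the right. For $z\ge D-1$ we have $A^2Y_2^0\ge A(D-1)^2/e$. It follows that
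\begin{equation}\label{data-bounds}
 \ell_0\ge1,\qquad v_0\le1,\qquad v_0\to0\ \text{ as }|z|\to\infty,
\end{equation}
and that
\begin{equation}\label{far}
 v_0\le Ce^{-1/(3\delta)}\quad\text{outside } I=[-L-D/2,\,D/2].
\end{equation}
The data are admissible, with bounds independent of $\delta$ and $L$.

\subsection{A priori estimates}

\begin{lem}\label{lem-mp}
A tame solution with initial data \eqref{data} has the following properties.
\begin{enumerate}
\item[(a)] $F_i\ge0$.
\item[(b)] The ratio $\rho=Y_1/Y_2$ is nondecreasing in $z$, and $\rho_-\le\rho\le\rho_+$.
\item[(c)] $Y_i\ge e^{4(z-D)}$.
\end{enumerate}
\end{lem}
\begin{proof}
Initially $\eta_2<4$ everywhere, and $\eta_2\le2$ on the support of $\sigma$. Thus $\eta_1=\sigma+\eta_2\le4$, and (a) holds at $t=0$. It is preserved because
\[
 \pt_tF_i=v(F_i''-4F_i')+(\pt_t\log v)F_i .
\]
The ratio satisfies
\[
 \pt_t\rho=v\rho''+\big(v'+v(2\eta_2-4)\big)\rho' .
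\]
The maximum principle, applied to this equation and to its $s$-derivative, gives (b).

Initially $e^{-4z}Y_i$ is nonincreasing, with limit at least $e^{-4D}$ at $+\infty$. So (c) holds at $t=0$. It is preserved because $Y_i$ and $e^{4z}$ both solve the linear equation $\pt_tw=(v(w'-4w))'$.
\end{proof}

Part (a) says that $e^{-4z}Y_i$ is nonincreasing. We shall use this as a one-sided Harnack inequality:
\begin{equation}\label{harnack}
 Y_i(z)\le e^{4(z-\hat z)}Y_i(\hat z)\quad(\hat z\le z),\qquad Y_i(z)\le e^4\int_{z-1}^zY_i .
\end{equation}

We also introduce the mass $G_i$ which has crossed a given point, and a potential $p_i$:
\[
 G_i(z,t)=\int_0^tF_i(z,\hat t)\,d\hat t,\qquad p_i(z,t)=\int_{-L}^zY_i^0-G_i(z,t).
\]
Then $G_i\ge0$ is nondecreasing in $t$, and $G_i'=Y_i^0-Y_i$. Moreover,
\begin{equation}\label{p-eq}
 p_i'=Y_i,\qquad\pt_tp_i=v(p_i''-4p_i')\le0 .
\end{equation}

\begin{prop}\label{prop-longtime}
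The solution with initial data \eqref{data} exists for all $t\ge0$ and is tame on every finite interval.
\end{prop}
\begin{proof}
We bound $W$ on any finite time interval, allowing constants to depend on its length and on $\delta$ and $L$. Since $4Y_2^0-(Y_2^0)'=4$, we have
\[
 \pt_tG_2=v(G_2''-4G_2')+4v .
\]
Where $Y_2\ge\frac12Y_2^0$, Lemma \ref{lem-mp}(b) gives $v\le Ce^{z/3}(Y_2^0)^{-4/3}\le C$. Elsewhere $G_2'\ge\frac12$, so $4v\le8vG_2'$. In both cases
\[
 \pt_tG_2\le vG_2''+4v|G_2'|+C .
\]
The maximum principle gives $0\le G_2\le C_1$. Hence the integrals of $Y_2$ and $Y_2^0$ over any interval differ by at most $C_1$.

Recall that $Y_2^0\ge1$ is increasing. By \eqref{harnack}, $Y_2\le e^4(Y_2^0+C_1)$. With $m=C_1+1$, we also have
\[
 me^{4m}Y_2(z)\ge\int_z^{z+m}Y_2\ge mY_2^0(z)-C_1\ge Y_2^0(z).
\]
Thus $W_2$ is bounded, and so is $W_1$ by Lemma \ref{lem-mp}(b). Lemma \ref{lem-standard}(a) completes the proof.
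\end{proof}

\section{Concentration}\label{sec:conc}

\subsection{The soliton phase}
We first show that the solution follows the soliton until just before its singular time, uniformly in $L$.

\begin{lem}\label{lem-soliton}
For each $t_0<6/7$ there is $\delta(t_0)>0$ such that the following holds for all $\delta\le\delta(t_0)$ and $L\ge1$. All derivatives of $W$ are bounded on $\R\times[0,t_0]$ independently of $\delta$ and $L$, and
\[
 Y_1(z,t_0)\le2\big(1-\tfrac76t_0\big)^{3/2}e^{z/2}\qquad\text{for }z\in[-L,0].
\]
\end{lem}
\begin{proof}
Put $\bar W_1=\frac32\log(1-\frac76v_0t)$ and $\bar W_2=0$. Since $v_0\le1$, these functions are bounded with all derivatives on $[0,t_0]$, uniformly in $\delta$ and $L$. The corresponding value of $v$ is $\bar v=v_0/(1-\frac76v_0t)$, and $\pt_t\bar W_1=-\frac74\bar v$.

On $I$ the initial data satisfy $\eta_1=\frac12+O(\delta)$ and $\eta_2=O(\delta)$, with all derivatives $O(\delta)$. By \eqref{v-def}, $(\log v_0)'=O(\delta)$ there in the same sense. So for $\bar W$ the bracket in \eqref{log-system} equals $-\frac74+O(\delta)$ when $i=1$, and $O(\delta)$ when $i=2$. Outside $I$, both sides of \eqref{log-system} are $O(v_0)$ with all derivatives, and \eqref{far} applies.

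The error therefore tends to $0$ with $\delta$, uniformly in $L$, and we can use Lemma \ref{lem-standard}(b). The last assertion follows because $v_0$ and $e^{-z/2}Y_1^0$ tend to $1$ uniformly on $[-L,0]$ as $\delta\to0$.
\end{proof}

\subsection{Transport of mass}
The next proposition is the main step of the paper.

\begin{prop}\label{prop-conc}
Let $K\ge1$ and $T_0\in(\frac67,1]$. For every sufficiently small $\delta$, and then every sufficiently large $L$, the solution with initial data \eqref{data} satisfies
\[
 \sup_{\R\times[0,T_0]}Y_2/Y_2^0>K .
\]
\end{prop}
\begin{proof}
Put $b=(2K)^{-2/3}$ and $t_1=\frac12(\frac67+T_0)$. Choose $\alpha_0\in(0,\frac12]$ with $\frac32\alpha_0^{2/3}\le b(t_1-\frac67)$. Choose $t_0<\frac67$ with $2(1-\frac76t_0)^{3/2}\le\alpha_0$, and fix $\delta\le\delta(t_0)$. In this proof, constants may depend on these choices but not on $L$.

Suppose that the conclusion fails for arbitrarily large $L$. For such $L$ we have
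\begin{equation}\label{hyp}
 Y_2\le2K\quad\text{and hence}\quad v\ge b\,e^{z/3}Y_1^{-2/3}\qquad\text{on }(-\infty,1]\times[0,T_0].
\end{equation}

\smallskip\noindent\emph{Step 1: an upper bound for the transported mass.}
By Lemma \ref{lem-mp}(c), $v\le C$ for $z\in[0,1]$. Since $4Y_2-Y_2'\ge0$, this gives
\[
 \int_0^1F_2\,dz\le C\int_0^1(4Y_2-Y_2')\,dz\le C .
\]
Integrating in time, we find $z_*\in[0,1]$ with $G_2(z_*,T_0)\le C$. As $G_2'\ge-Y_2$, we conclude that
\begin{equation}\label{G-upper}
 G_2(z,t)\le C+2K|z|\qquad\text{for }z\le0,\ t\le T_0 .
\end{equation}

\smallskip\noindent\emph{Step 2: an upper bound for $p_1$.}
We have $p_1(-L,t)\le0$. By Lemma \ref{lem-soliton} and \eqref{p-eq}, it follows that $p_1<2\alpha_0e^{z/2}$ on $[-L,0]\times[t_0,T_0]$.

Define $\alpha(t)$ by $\alpha^{2/3}=\alpha_0^{2/3}-\frac23b(t-t_0)$. Then $\dot\alpha=-b\alpha^{1/3}$, and $\alpha$ reaches zero before time $t_1$. Until it does, we compare $p_1$ on $[-L,0]$ with
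\[
 \bar p=2\alpha(t)e^{z/2}+2\alpha_0e^{2z}.
\]
We have $p_1<\bar p$ on the parabolic boundary. Also $\bar p''-4\bar p'\le-2\bar p'$ and $\bar p'>\alpha e^{z/2}$.

At a first point of contact we would have $Y_1=\bar p'$, $p_1''\le\bar p''$ and $\pt_tp_1\ge\pt_t\bar p$. On the other hand, \eqref{p-eq} and \eqref{hyp} would give
\[
 \pt_tp_1\le-2v\bar p'\le-2b\,e^{z/3}(\bar p')^{1/3}<-2b\,\alpha^{1/3}e^{z/2}=\pt_t\bar p .
\]
So there is no contact. Since $p_1$ is nonincreasing in time, we obtain
\begin{equation}\label{p1-upper}
 p_1\le e^{2z}\qquad\text{on }[-L,0]\times[t_1,T_0].
\end{equation}

\smallskip\noindent\emph{Step 3: a lower bound for $v$.}
The function $p_1-e^{-L/2}p_2$ solves the linear equation in \eqref{p-eq}. Its initial value is $\int_{-L}^z(\rho_0-\rho_0(-L))Y_2^0$, which is nonnegative on all of $\R$ because $\rho_0$ is nondecreasing. So it stays nonnegative. Together with \eqref{G-upper}, this gives
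\[
 p_1\ge-e^{-L/2}G_2\ge-e^{-L/2}(C+2KL)\qquad\text{on }[-L,0]\times[0,T_0].
\]
Let $z\in[-L/5,0]$ and $t\in[t_1,T_0]$, so that $e^{2z}\ge e^{-2L/5}$. For large $L$, the last inequality, \eqref{p1-upper} and \eqref{harnack} give
\[
 Y_1(z,t)\le e^4\big(p_1(z,t)-p_1(z-1,t)\big)\le e^{5+2z}.
\]
By \eqref{hyp}, we deduce that
\[
 v\ge v_*:=b\,e^{\sqrt L-10/3}\qquad\text{on }[-L/5,-\sqrt L\,]\times[t_1,T_0].
\]

\smallskip\noindent\emph{Step 4: a lower bound for the transported mass.}
On the last rectangle, let $q=p_2-p_2(-L/5,0)$. Then $q\le L$, and $q\le0$ at $z=-L/5$. The function
\[
 \bar q=Le^{z+L/5-3v_*(t-t_1)}+Le^{z+\sqrt L}
\]
dominates $q$ on the parabolic boundary. It also satisfies
\[
 \pt_t\bar q\ge-3v_*\bar q\ge-3v\bar q=v(\bar q''-4\bar q').
\]
Hence $q\le\bar q$, and in particular $q(-2\sqrt L,T_0)\le1$ for large $L$. Since $Y_2^0\ge1$, we have $q(-2\sqrt L,0)\ge L/5-2\sqrt L$. Therefore
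\[
 G_2(-2\sqrt L,T_0)\ge L/5-2\sqrt L-1 .
\]
For large $L$ this contradicts \eqref{G-upper}.
\end{proof}

\section{Collapsing}\label{sec:collapse}

A large value of $Y_2$ does not by itself give collapse, because the curvature nearby could be much larger than $v$. We now find a region where this does not happen.

\subsection{Persistence of concentration}

\begin{prop}\label{prop-slab}
There are universal positive constants $c_*$, $C_*$ and $K_*$ with the following property. Suppose that a solution with initial data \eqref{data} has
\[
 K:=\sup_{\R\times[0,T_0]}Y_2/Y_2^0\ge K_* .
\]
Then there are $z_1\in\R$, $v_1>0$ and $t_1\in[c_*/v_1,T_0]$ such that
\begin{equation}\label{slab}
 C_*^{-1}\le v/v_1\le C_*,\qquad|\eta_i|+|\eta_i'|\le C_*,\qquad Y_2\ge K/C_*
\end{equation}
on $[z_1-3,z_1-2]\times[t_1-c_*/v_1,t_1]$.
\end{prop}
\begin{proof}
Choose $(z_1,t_1)$ at which $Y_2/Y_2^0\ge K/2$, and let $v_1=v(z_1,t_1)$. The functions
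\[
 Y_i(z_1+z,\,t_1+t/v_1)\big/Y_i(z_1,t_1)
\]
again solve \eqref{system}, and we denote them by $Y_i$ for the rest of the proof. They satisfy $F_i\ge0$ and \eqref{harnack}, and their ratio $\rho$ is nondecreasing in $z$. All constants below are universal.

Since $Y_2^0$ is increasing, for $z\le0$ we have
\begin{equation}\label{rescaled}
 Y_2\le2\ \text{ for }-v_1t_1\le t\le0,\qquad Y_2\le2/K\ \text{ at }t=-v_1t_1 .
\end{equation}
At $t=0$ we have $e^{4z}\le Y_1\le Y_2\le2$ for $z\le0$.

Fix a nonzero smooth function $\zeta\ge0$ supported in $(-1,0)$, and set
\[
 E(t)=\int\zeta(z)^2Y_2^2\,dz,\qquad m(t)=\int\zeta(z+2)Y_1\,dz .
\]
Both $E(0)$ and $m(0)$ lie between positive constants. Let $[-h,0]$ be the largest interval, with $h\le\min\{1,v_1t_1\}$, on which
\begin{equation}\label{bootstrap}
 E\ge\tfrac12E(0),\qquad\tfrac12m(0)\le m\le2m(0).
\end{equation}

Consider a time in this interval. We have $Y_2\ge c$ somewhere in $[-1,0]$, so $c\le Y_2\le2$ on $[-4,-1]$ by \eqref{harnack}. For $-4\le\hat z\le z\le-1$, we also have
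\[
 Y_1(z)\le e^{12}Y_1(\hat z),\qquad Y_1(\hat z)\le2\rho(\hat z)\le2\rho(z)\le CY_1(z).
\]
The bounds on $m$ now give
\begin{equation}\label{pinched}
 c\le Y_1,Y_2\le C\qquad\text{on }[-4,-1]\times[-h,0].
\end{equation}
In particular $\rho\ge c$ on $[-1,0]$, by monotonicity. So $vY_2^2\le C\rho^{-2/3}Y_2^{2/3}\le C$ there. Integration by parts and Young's inequality give
\[
 \dot E=-2\int v(Y_2'-4Y_2)(\zeta^2Y_2'+2\zeta\zeta'Y_2)\,dz\le C\int_{-1}^0vY_2^2\,dz\le C .
\]
Using $F_1\ge0$ and \eqref{pinched}, we also get
\[
 |\dot m|\le C\int_{-3}^{-2}F_1\,dz\le C\int_{-3}^{-2}(4Y_1-Y_1')\,dz\le C .
\]
Hence $E(t)\ge E(0)-C|t|$ and $|m(t)-m(0)|\le C|t|$ on $[-h,0]$.

If $K_*$ is large, then \eqref{rescaled} and \eqref{pinched} exclude $h=v_1t_1$. So either $h=1$, or equality holds in one of the inequalities \eqref{bootstrap} at $t=-h$. In both cases $h\ge c$.

By \eqref{pinched} and the interior Nash and Schauder estimates, all derivatives of $\log Y_i$ are bounded on $[-3,-2]\times[-h/2,0]$. Undoing the rescaling gives \eqref{slab}.
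\end{proof}

\subsection{Collapsed balls}

\begin{defn}
A family of complete metrics $g(t)$ is \emph{$\varepsilon$-thin} at $(x,t)$ if there is $r\in(0,\sqrt t\,]$ for which
\begin{enumerate}
\item[(a)] $|Rm|<r^{-2}$ on $\overline B_{g(t)}(x,2r)\times[t-r^2,t]$, and
\item[(b)] some loop at $x$, of $g(t)$-length less than $\varepsilon r$, has infinite order in $\pi_1$.
\end{enumerate}
\end{defn}

Thinness implies
\begin{equation}\label{thin-vol}
 \Vol_{g(t)}B_{g(t)}(x,r)\le C\varepsilon r^7 .
\end{equation}
To see this, let $\tilde x$ be a lift of $x$ to the universal cover, and intersect its Dirichlet domain with $B(\tilde x,r)$. The translates of this set by the $j$th powers of the loop, $0\le j\le1/\varepsilon$, are disjoint and lie in $B(\tilde x,2r)$. By Bishop's inequality, that ball has volume at most $Cr^7$.

\begin{lem}\label{lem-thin}
Suppose that a tame solution satisfies \eqref{slab} on the rectangle in Proposition \ref{prop-slab}. Then the associated Laplacian flow on $X$ is $CK^{-1/2}$-thin at time $t_1$, at a point with $y=0$. The constant $C$ depends only on $c_*$ and $C_*$.
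\end{lem}
\begin{proof}
On the rectangle we have $|Rm|\le Cv_1$ by \eqref{Rm-bound}. We also have $|dz|\le C\sqrt{v_1}$ and $|dz(\xi)|\le Cv_1$.

Let $x$ be the point with $y=0$ which the flow of $\xi$ carries to $z=z_1-\frac52$ at time $t_1$. Take $r=cv_1^{-1/2}$ with $c$ small. The flow of $\xi$ then maps $\overline B_{g(t_1)}(x,2r)\times[t_1-r^2,t_1]$ into the region lying over the rectangle, and $|Rm|<r^{-2}$ there. By \eqref{ell}, the $y_2$-loop through $x$ has length at most $C(v_1K)^{-1/2}\le CK^{-1/2}r$.
\end{proof}

Combining this with Propositions \ref{prop-longtime}, \ref{prop-conc} and \ref{prop-slab}, we obtain the following.

\begin{corr}\label{cor-model}
For every $\varepsilon>0$ there are $\delta$ and $L$ such that the Laplacian flow on $X$ with initial data \eqref{data} is $\varepsilon$-thin at some time $t\le1$, at a point with $y=0$.
\end{corr}

\section{Compact examples}\label{sec:compact}

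Fix $\delta$ and $L$. Let $\varphi(t)$, $t\in[0,1]$, be the Laplacian flow on $\R^7=\R\times N$ with initial data \eqref{data}. The quotients of $\R\times N$ cannot be closed up within the ansatz \eqref{ansatz}, because the coefficient $\exp(z)$ is monotone. We therefore approximate $N$ by solvable groups for which closing up is possible.

\subsection{Semi-flat structures}
Let $V=\R^4$ have coordinates $y_3,\dots,y_6$. Give $\Lambda^2V^*$ the inner product of signature $(3,3)$ defined by $\alpha\wedge\beta=2\langle\alpha,\beta\rangle\,dy_{3456}$. We recall the following construction from \cite{Bar,Don}.

Let $u$ be a spacelike immersion of a connected open subset of $\R^3$ into $\Lambda^2V^*$, regarded as a $2$-form on the product with $V$. If $\mu$ is any volume form on the base inducing the appropriate orientation, then $\mu+du$ is a closed $\GG_2$ structure. It has local adapted coframes in which $\theta^0,\theta^1,\theta^2$ come from the base. The forms $\theta^3,\dots,\theta^6$ are combinations of $dy_3,\dots,dy_6$ with coefficients depending on the base point.

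Replacing $\mu$ by $h^{-3}\mu$ multiplies $\theta^0,\theta^1,\theta^2$ by $h^{-1}$ and the other four forms by $h^{1/2}$. Suppose that $dh=(\nu h)\theta^0$, where $\nu$ is the frame vector dual to $\theta^0$. Then $\nu$ and each structure function $c$ change by
\begin{equation}\label{conformal}
 \nu\mapsto h\nu,\qquad c\mapsto hc+\text{const}\cdot\nu h .
\end{equation}

We use the basis
\[
 n_1=dy_{56},\quad n_2=dy_{34},\quad m_\pm=dy_{35}\mp dy_{46},\quad k_1=-dy_{45},\quad k_2=-dy_{36}.
\]
Its nonzero inner products are $\langle n_1,n_2\rangle=\langle k_1,k_2\rangle=\frac12$ and $\langle m_\pm,m_\pm\rangle=\pm1$. Write $p=p_2(\cdot,0)$. Expanding \eqref{ansatz} in coordinates gives
\[
 \varphi(0)=\mu_0+du_0,\qquad\mu_0=Y_1^0\,dz\wedge dy_1\wedge dy_2,
\]
where
\[
 u_0=e^z(n_1+y_1m_++y_2k_2)+\big(p-e^zy_1^2-\tfrac12y_2^2\big)n_2+y_2k_1 .
\]

\subsection{The compact manifold}
For $\lambda\ge1$, put
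\[
 w_\pm=\frac{n_1}{4\lambda}\pm2\lambda n_2,\qquad f_1=w_-+\frac{m_-}{\sqrt2},\qquad f_2=w_--\frac{m_-}{\sqrt2}.
\]
Then $\langle w_+,w_+\rangle=\frac12$ and $\langle f_j,f_j\rangle=-1$. The spaces
\[
 E_1=\mathrm{span}(w_+,m_+,f_1),\qquad E_2=\mathrm{span}(k_1,k_2,f_2)
\]
are orthogonal complements, of signatures $(2,1)$ and $(1,2)$. For a positive function $a(x)$ with $|da/dx|<1$, define
\begin{align*}
 u={}&2xw_++a\Big(\cosh\frac{y_1}\lambda\,f_1+\sinh\frac{y_1}\lambda\,m_+\Big)\\
 &+y_2k_1+\Big(a+\frac{y_2^2}{4\lambda}\Big)f_2+\Big(\frac{ay_2}\lambda+\frac{y_2^3}{12\lambda^2}\Big)k_2 .
\end{align*}
This immersion is spacelike, since its induced metric is
\[
 2(dx^2-da^2)+(a/\lambda)^2dy_1^2+(a/\lambda)\,dy_2^2 .
\]

Translation in $y_1$ acts on $u$ by boosts of $E_1$. Translation in $y_2$ acts, up to adding a constant, by null rotations of $E_2$. These are generated by
\[
 k_1\mapsto f_2/(2\lambda),\qquad f_2\mapsto k_2/\lambda,\qquad k_2\mapsto0 .
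\]
Both one-parameter groups lift through the double cover $\SL(V)\to\SO_0(3,3)$. Together with the translations of $V$, they generate a group $N_\lambda$ which preserves $du$ and acts simply transitively on each level set of $x$.

The group $\SO_0(E_1)\times\SO_0(E_2)$ lifts to $\SL(2,\R)\times\SL(2,\R)$, acting on $V\cong\R^2\otimes\R^2$. Our two one-parameter groups are hyperbolic in one factor and unipotent in the other. Choose $S>0$ with $2\cosh(S/2\lambda)=3$. In a suitable basis of $V$, the translations $y_1\mapsto y_1+S$ and $y_2\mapsto y_2+1$ then act on $V$ by
\[
 \begin{pmatrix}2&1\\1&1\end{pmatrix}\otimes\mathrm{Id}\qquad\text{and}\qquad\mathrm{Id}\otimes\begin{pmatrix}1&1\\0&1\end{pmatrix}.
\]
They preserve the lattice $\Gamma$ spanned by this basis, and we may scale $\Gamma$ freely. If $a$ is periodic, we also divide by a period in $x$. The quotient $M$ is a $T^4$-bundle over $T^3$, whose diffeomorphism type is independent of all these choices.

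\begin{lem}\label{lem-approx}
There are closed $\GG_2$ structures $\varphi_k$ on $M$, and regions $U_k\subset M$ covered by $\{|z|\le k\}\subset\R^7$, with the following properties.
\begin{enumerate}
\item[(a)] The lifts of $\varphi_k$ converge to $\varphi(0)$ in $C^\infty_{\rm loc}(\R^7)$. They are invariant under groups acting transitively on the level sets of $z$.
\item[(b)] For $j\le k$ we have $|\nabla^jRm|+|\nabla^jT|\le C_j$, and $\inj(M,g_k)\ge c$. These constants are independent of $k$, $\delta$ and $L$.
\item[(c)] For each $\epsilon>0$ there is $Z$ such that, for all large $k$, we have $\Lambda\le\epsilon$ on the complement in $M$ of $\{|z|\le Z\}$.
\item[(d)] For each $|z|\le k$, the segment $0\le y_2\le1$ of the $y_2$-axis projects to a loop of infinite order in $\pi_1(M)$.
\end{enumerate}
\end{lem}
\begin{proof}
Fix $k$. On $|z|\le k+1$, define $x$ and $a$ by
\[
 x=\lambda e^z+\frac{p(z)}{8\lambda},\qquad a=\lambda e^z-\frac{p(z)}{8\lambda}.
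\]
Since $p'>0$, we have $|da/dx|<1$. For large $\lambda$ we also have $a>0$. Extend $a$ to a positive periodic function of $x$ with $|da/dx|<1$. Extend $\mu_0$ to a volume form $\mu$ whose coefficient depends only on $x$ and has the same period.

On $|z|\le k+1$ we have
\[
 2xw_++a(f_1+f_2)=e^zn_1+pn_2 .
\]
As $\lambda\to\infty$, we have $a/\lambda\to e^z$ and $f_j/\lambda\to-2n_2$. It follows that $u\to u_0$ locally smoothly, and the generators of $N_\lambda$ converge to those of $N$. We may therefore choose $N_\lambda$-invariant adapted coframes for $\mu+du$, with $\theta^0$ proportional to $dx$, which converge on this interval to the coframe of \S\ref{sec:ansatz}. Their structure functions depend only on $x$, and converge smoothly there.

Let $\chi_k=\chi(k-z)\chi(k+z)$, extended by zero over the rest of the $x$-circle. Define
\[
 \varphi_k=h^{-3}\mu+du,\qquad h=\chi_k+\epsilon_k .
\]
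We first choose $\lambda$ sufficiently large and then $\epsilon_k\in(0,1/k)$ sufficiently small. Then (a) holds, and (d) is immediate from the construction.

By \eqref{conformal}, we can make the structure functions and their first $k+1$ frame derivatives as small as we wish outside $U_k$. On $U_k$ they are bounded, up to an arbitrarily small error, by universal multiples of $\sqrt{v_0}$. By \eqref{data-bounds}, this gives (c) and the first part of (b).

It remains to bound the injectivity radius. The map $M\to T^3$ is a Riemannian submersion with flat fibres. The base metric is a doubly warped product over the $x$-circle, and its warping functions have bounded logarithmic derivatives. We check that its three circles have lengths bounded below.
\begin{itemize}
\item The $y_2$-circle is long enough over $U_k$ because $\ell_0\ge1$ and $h\le2$.
\item The $y_1$-circle is long over $U_k$ because $S\to\infty$ as $\lambda\to\infty$.
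\item Outside $U_k$ both of these circles are long because $\epsilon_k$ is small. The $x$-circle is long for the same reason.
\end{itemize}
Now scale $\Gamma$ so that every fibre has injectivity radius at least $1$. Unit balls in $M$ then have volume bounded below. Since the curvature is bounded, \cite{CGT} gives $\inj(M,g_k)\ge c$.
\end{proof}

\subsection{Convergence of the flows}
We need the forward uniqueness argument of \cite[\S6.1]{LW} on a noncompact manifold. As in Kotschwar's work on Ricci flow \cite{Kot}, it is enough to insert a weight.

\begin{lem}\label{lem-unique}
Two complete solutions of \eqref{flow} on $[0,T_0]$ coincide if they agree at $t=0$ and all covariant derivatives of their curvature and torsion tensors are bounded.
\end{lem}
\begin{proof}
Consider the differences of the two forms, metrics, connections and torsion tensors, and of $\nabla T$ and $Rm$. These six tensors are bounded. They satisfy the pointwise inequalities of \cite[Lemma 6.2]{LW}, whose proof uses only the assumed bounds.

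Let $\mathcal E(t)$ be the integral of the sum of their squared norms against $e^{-\beta d}$. Here $d$ is the $g(0)$-distance from a point, and $\beta$ exceeds the exponential rate of volume growth. The proof of \cite[Lemma 6.3]{LW} now applies. The extra terms from integration by parts contain the bounded factor $\beta\nabla d$, and Young's inequality absorbs them. Thus $\dot{\mathcal E}\le C\mathcal E$, and so $\mathcal E\equiv0$.
\end{proof}

\begin{prop}\label{prop-converge}
For large $k$, the Laplacian flow $\varphi_k(t)$ starting at $\varphi_k$ exists on $[0,1]$. The lifted flows converge to $\varphi(t)$ in $C^\infty_{\rm loc}(\R^7\times[0,1])$.
\end{prop}
\begin{proof}
Let $\Lambda_*$ be a bound for $\Lambda$ along $\varphi(t)$ and for all the initial structures $\varphi_k$. Let $T_k\le1$ be the largest time up to which $\varphi_k(t)$ satisfies $\Lambda\le2\Lambda_*$. By \cite[Theorem 1.3 and Proposition 4.1]{LW}, the flow exists on $[0,T_k]$ and $\inf_k T_k>0$.

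By Lemma \ref{lem-approx}(b) and the estimates in \cite[\S4]{LW}, each covariant derivative of $Rm$ and $T$ is bounded on $[0,T_k]$, uniformly in $k$. Lemma \ref{lem-unique} shows that the lifted flows keep their initial symmetries.

Any subsequence of the lifted flows has a further subsequence converging locally smoothly. The limit is a complete flow which starts at $\varphi(0)$ and satisfies the same bounds, so it is $\varphi(t)$ by Lemma \ref{lem-unique}. Using the symmetries, we obtain for each fixed $Z'$
\begin{equation}\label{inner}
 \Lambda\le\Lambda_*+o(1)\qquad\text{on }\{|z|\le Z'\}\times[0,T_k].
\end{equation}

To control the rest of $M$, we use the inequality $(\pt_t-\Delta)\Lambda^2\le C\Lambda^3$ from the proof of \cite[Proposition 4.1]{LW}. On $[0,T_k]$ its right-hand side is at most $2C\Lambda_*\Lambda^2$. Given $\epsilon$ and $H>0$, take $Z$ from Lemma \ref{lem-approx}(c).

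For large $k$ there is a function $d:M\to[0,H]$ of the initial arclength $s$, with first two $s$-derivatives bounded by a universal constant, such that $d=0$ on $\{|z|\le Z\}$ and $d=H$ outside some fixed region $\{|z|\le Z'\}$. Its gradient and Laplacian with respect to $g_k(t)$ are uniformly bounded. The maximum principle gives
\[
 \Lambda^2\le e^{C't}\big(\epsilon^2+\Lambda_*^2e^{-d}\big),
\]
where $C'$ is independent of $k$, $\epsilon$ and $H$. Taking $\epsilon$ small and $H$ large, we get $\Lambda\le\Lambda_*$ outside $\{|z|\le Z'\}$.

Together with \eqref{inner}, this shows that $\Lambda<2\Lambda_*$ on $M\times[0,T_k]$ for large $k$. Hence $T_k=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-compact}]
Given $n$, choose $\varepsilon$ so that $C\varepsilon<1/n$ in \eqref{thin-vol}. Choose $\delta$ and $L$ from Corollary \ref{cor-model}.

Thinness is defined by strict inequalities on a compact set. By Proposition \ref{prop-converge} and Lemma \ref{lem-approx}(d), the flow $\varphi_k(t)$ on $M$ is therefore $\varepsilon$-thin at some time $t\le1$, provided $k\ge n$ is large. Take this as the $n$th flow. Then (b) follows from \eqref{thin-vol}, and (a) follows from Lemma \ref{lem-approx}(b).
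\end{proof}

\begin{proof}[Proof of Corollary \ref{main-entropy}]
By Theorem \ref{main-compact}(a), the metrics $g_n(0)$ satisfy a uniform Sobolev inequality \cite{Hebey}. This gives a uniform logarithmic Sobolev inequality, and hence a lower bound for $\mu_a(g_n(0),\vartheta)$ when $0<\vartheta\le2$.

Let $B$ be the collapsed ball at time $t_n$, with radius $r_n$, and put $\vartheta_n=r_n^2$. Test $\mu_a$ with a normalised cut-off function supported in $B$ and constant on the concentric ball of half the radius. The curvature bound and Bishop--Gromov comparison bound the gradient and curvature terms. Jensen's inequality gives $-\int w^2\log w^2\le\log\Vol B$. Hence
\[
 \mu_a(g_n(t_n),\vartheta_n)\le\log(r_n^{-7}\Vol B)+C(a)\le C(a)-\log n .\qedhere
\]
\end{proof}

\section{A complete example}\label{sec:complete}

We now place infinitely many of the solutions from \S\ref{sec:conc} along one line. We use two symmetries of \eqref{system}. Translation,
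\[
 (Y_1,Y_2)\mapsto\big(e^{-z_0/2}Y_1(z+z_0,t),\,Y_2(z+z_0,t)\big),
\]
translates the functions $v$ and $\ell$. Rescaling,
\[
 (Y_1,Y_2)\mapsto\big(\beta^{-3/2}Y_1(z,\beta t),\,Y_2(z,\beta t)\big),
\]
multiplies $v$ by $\beta$ and divides $\ell^2$ by $\beta$. Both preserve \eqref{slab}.

\begin{proof}[Proof of Theorem \ref{main-complete}]
We work on $[0,\frac67)$; a parabolic rescaling then gives the interval $[0,1)$.

\smallskip\noindent\emph{Step 1: the pieces.}
Let $t_n^\pm=\frac67\pm\frac1{10n}$. By Propositions \ref{prop-conc} and \ref{prop-slab}, there are solutions with data \eqref{data} and parameters $\delta_n\to0$ which satisfy \eqref{slab} with $K\ge n$ and $t_1\le t_n^+$. Rescale the $n$th solution by $\beta_n=t_n^+/t_n^-$, and call the result $P_n$. Note that $1<\beta_n<2$ and $\beta_n\to1$.

Each $P_n$ is tame on $[0,\frac67]$ and satisfies \eqref{slab} at a time before $\frac67$. The initial data are uniformly admissible, with $\ell_0^2\ge\frac12$ and $v_0\to0$ at both ends. By Lemma \ref{lem-soliton}, for each $t'<\frac67$ the functions $W$ of the $P_n$ are bounded in every $C^j$ norm on $[0,t']$, uniformly in $n$.

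\smallskip\noindent\emph{Step 2: gluing.}
We construct solutions $\mathcal P_n$, tame on $[0,\frac67]$, starting with $\mathcal P_1=P_1$. Given $\mathcal P_n$ and a large $Z$, keep its initial data on $z\le Z$. Far to the right, place a translate of the part $z\ge-Z$ of the data of $P_{n+1}$.

The initial data are determined by $(\log v_0,\log\ell_0)$, and we join the two parts in these variables. First flatten each end to a constant by convex combination over a unit interval. Then interpolate between the two constants over a sufficiently long interval. This preserves the bound $\ell_0^2\ge\frac12$ and gives admissibility bounds independent of $n$ and $Z$. On the joining region, $v_0\to0$ as $Z\to\infty$.

Define $\bar W$ on the two retained parts by the solutions $\mathcal P_n$ and $P_{n+1}$, cut off to zero over unit $s$-intervals next to the joining region. Put $\bar W=0$ on that region. By Lemma \ref{lem-standard}(c), the error of $\bar W$ tends to $0$ as $Z\to\infty$. By Lemma \ref{lem-standard}(b), the new data have a tame solution $\mathcal P_{n+1}$ on $[0,\frac67]$, as close to $\bar W$ as we wish.

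Choose $Z\ge n$ so large that the cut-off and the correction change $W$ by at most $2^{-n}$ in $C^n$. We also require that the rectangles from $P_1,\dots,P_{n+1}$ are retained, and that \eqref{slab} holds on each of them with $C_*$ replaced by $(2-2^{-n})C_*$.

\smallskip\noindent\emph{Step 3: the limit.}
On each compact interval the initial data of $\mathcal P_n$ are eventually independent of $n$. By Step 1 and the summability of the errors, the solutions converge locally smoothly to a solution which is tame on $[0,t']$ for every $t'<\frac67$. For each $n$, the limit satisfies \eqref{slab} on some rectangle, with $K\ge n$ and constant $2C_*$.

By Lemma \ref{lem-thin} and \eqref{thin-vol}, the associated Laplacian flow on $X\cong S^1\times\R^6$ is not $\kappa$-noncollapsed for any $\kappa>0$.

Finally, $X$ is a Riemannian submersion over $\R^2\times S^1$ with Euclidean fibres. At $t=0$ the structure functions are bounded and the circles have length at least $1/\sqrt2$. The injectivity radius of $g(0)$ is therefore positive, as in the proof of Lemma \ref{lem-approx}.
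\end{proof}

On each interval $[0,t']$ with $t'<1$, the metrics in Theorem \ref{main-complete} are uniformly equivalent to $g(0)$. So the collapse takes place as $t\to1$, and the curvature is unbounded there.

\section{Concluding remarks}

We end with three questions suggested by the construction.
\begin{enumerate}
\item Can a single Laplacian flow on a compact manifold collapse locally in finite time? Our examples need $L\to\infty$, so their initial diameters are unbounded. By Theorem \ref{main-compact}, a positive noncollapsing theorem would have to use global information about the initial structure.
\item Can collapse occur at points where the curvature is comparable to its maximum? These are the points used in the blow-up procedure of \cite[\S7]{LW}. Proposition \ref{prop-slab} does not locate the collapsed ball relative to them.
\item Which natural conditions on the initial structure restore noncollapsing? Our argument depends on an exact shrinking soliton along which the loop length is constant in space. It would be interesting to know whether any such mechanism is available to the hypersymplectic flow.
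\end{enumerate}

\end{document}
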